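\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Density of states in dimension five]{On the continuity of the integrated density of states in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J10, 47B80, 82B44}
\keywords{Integrated density of states, ergodic Schr\"odinger operator, power spectrum, complex quasi-momentum}

\begin{abstract}
Let $V$ be a bounded stationary potential on $\R^d$. Simon asked whether the integrated density of states of $-\Delta+V$ is continuous, and Bourgain and Klein proved that it is when $d\le 3$. We study $d=5$. We show that, for every such $V$, each jump is bounded by an absolute constant times $\|V-\E V\|_\infty\limsup_{r\to0}\sigma(B_r)/r$, where $\sigma$ is the power spectrum of $V$. Hence there is no jump if the average of $V$ over a cube of side $R$ has variance $o(1/R)$. We obtain log-H\"older continuity if this average converges at a rate $R^{-\beta}$, either in $L^2$ with $\beta>1/2$ or in $L^4$ with $\beta>1/3$. No independence, mixing or smoothness is assumed. The results apply, for example, to all bounded stationary displacements of a lattice. They are a partial answer to Simon's question: potentials in $\R^5$ with stronger long-range correlations are not covered, nor is any $d\geq 6$.
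\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(\Omega,\mathbb{P})$ be a standard probability space with a jointly measurable, measure preserving action $(T_x)_{x\in\R^d}$. By a \emph{bounded stationary field} we mean a random function $Y(x)=y(T_x\omega)$, where $y\colon\Omega\to\R$ is bounded and measurable. Fix such a field $V$ and put $H=-\Delta+V$ on $L^2(\R^d)$. The \emph{density of states} of $H$ is the locally finite measure on $\R$ given by
\[
\nu(I)=\E\operatorname{tr}\bigl(1_Q\,1_I(H)\,1_Q\bigr),\qquad Q=[0,1)^d,
\]
and its distribution function is the \emph{integrated density of states}; see \cite{PF}. We do not need ergodicity. A potential that is stationary only under $\Z^d$ fits into this setting after a shift by an independent uniform vector in $Q$, and the shift does not change $\nu$.

The integrated density of states is continuous exactly when $\nu$ has no atom. To prove this for Schr\"odinger operators on the continuum is Problem~14 in Simon's list \cite{Si}. The following cases are known.
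\begin{itemize}
\item For periodic potentials, Thomas \cite{Th} proved that the spectrum is absolutely continuous.
\item For $d=1$, and for the lattice analogue in every dimension, Craig and Simon \cite{CS1,CS2} proved log-H\"older continuity. See \cite{DS} for a short proof of continuity on the lattice.
\item For Anderson type models whose coupling constants are independent with a regular distribution, continuity follows from Wegner estimates \cite{We,CHK}.
\item For arbitrary bounded potentials and $d\le3$, Bourgain and Klein \cite{BK} proved log-H\"older continuity.
\end{itemize}
The proof in \cite{BK} compares two exponents. A jump of positive density yields, in a cube of side $L$, solutions that vanish to order $L^{d/(d-1)}$. Quantitative unique continuation \cite{BKe} limits the order of vanishing to about $L^{4/3}$. This is a contradiction only for $d\le 3$, and by Meshkov's example \cite{Me} the exponent $4/3$ is optimal for complex potentials. In higher dimensions the results known to us rest on periodicity or on regular randomness.

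In this paper we take $d=5$ and show that a jump forces the potential to have large fluctuations on long scales. To state the results we introduce some notation. Put
\[
W=V-\E V(0),\qquad M=\|W\|_\infty,\qquad
\overline W_R=R^{-5}\int_{[-R/2,R/2]^5}W(x)\,dx .
\]
The \emph{power spectrum} of a bounded stationary field $Y$ is the finite positive measure $\sigma_Y$ on $\R^5$ determined by
\[
\E\bigl[Y(x)Y(0)\bigr]=\int e^{ik\cdot x}\,d\sigma_Y(k).
\]
We write $\sigma=\sigma_W$, and $B_r$ for the closed ball of radius $r$ about the origin.

\begin{theorem}\label{thm:jump}
There is an absolute constant $C$ such that, for every bounded stationary potential on $\R^5$ and every $E\in\R$,
\[
\nu(\{E\})\le C\,M\,\limsup_{r\to0}\frac{\sigma(B_r)}{r}.
\]
In particular, the integrated density of states is continuous if $\E\,\overline W_R^{\,2}=o(1/R)$ as $R\to\infty$.
\end{theorem}

The last condition involves only the covariance of $V$. It holds if the covariance is $o(1/|x|)$. It also holds for many potentials whose covariance does not decay at all, since oscillation is enough to make the averages small.

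With a power rate for the averages we get a modulus of continuity. A bound on the fourth moment allows a slower rate than Theorem~\ref{thm:jump} does.

\begin{theorem}\label{thm:holder}
Let $V$ be a bounded stationary potential on $\R^5$. Assume that one of the following holds as $R\to\infty$.
\begin{enumerate}[{\rm (i)}]
\item $\|\overline W_R\|_{L^2(\Omega)}=O(R^{-\beta})$ with $\frac12<\beta<1$. In this case put $\delta=2\beta-1$.
\item $\|\overline W_R\|_{L^4(\Omega)}=O(R^{-\beta})$ with $\frac13<\beta<1$. In this case put $\delta=\frac{3\beta-1}{1+\beta}$.
\end{enumerate}
Then for every $E_0>0$ and every $0<\kappa<\delta/(5+\delta)$ there is a constant $C'$ such that
\[
\nu\bigl([E-\varepsilon,E+\varepsilon]\bigr)\le C'\bigl(\log(1/\varepsilon)\bigr)^{-\kappa}
\qquad(|E|\le E_0,\ 0<\varepsilon\le\tfrac12).
\]
\end{theorem}

\begin{remark}
Here are some comments on the scope of these theorems.
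\begin{enumerate}
\item Examples are given in \S\ref{sec:examples}. They include alloy type models with pairwise uncorrelated coupling constants of any bounded distribution, and lattices with an arbitrary bounded stationary field of displacements. Such models may have zero entropy, so that there is no random parameter over which to average.
\item The theorems do not solve Simon's problem in full. In dimension five they need a hypothesis on long scales. In dimension $d\ge6$ the method gives nothing; see Remark~\ref{rem:dimension}.
\end{enumerate}
\end{remark}

The proof has two parts. The first (\S\ref{sec:periodic}, \S\ref{sec:complex}) is complex analytic. We approximate $V$ by periodic potentials and give the quasi-momentum a large imaginary part $\tau e$, where $|e|=1$. The use of complex quasi-momenta is due to Thomas \cite{Th}, and the use of subharmonicity to obtain a logarithmic modulus is due to Craig and Simon \cite{CS1}. Thomas's operator is invertible only when $\tau$ is large compared with the period, whereas we must let the period tend to infinity first. We therefore replace the determinant by the product of all but the smallest singular values. This reduces the problem to showing that the small singular values at the complex quasi-momentum have small density.

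The second part (\S\ref{sec:resonance}, \S\ref{sec:counting}) is geometric. Small singular values come from momenta near the zero set of the symbol $(\xi+i\tau e)^2$, a sphere of codimension two. In $\R^5$ the momenta at which the symbol is bounded fill a volume of order $\tau$, so a volume count is not enough. However, a frequency $k$ of the potential connects two such momenta only if it satisfies two real conditions. For a random direction $e$ this happens with probability $O(\tau^{-2}|k|^{-2})$. Thus only the power spectrum near the origin can contribute. Weighting by the square root of the symbol and averaging over the complex direction are devices from the work of Haberman and Tataru \cite{HT} and of Haberman \cite{Ha} on the Calder\'on problem. Here they are used to bound a number of singular values rather than a norm.

We end the introduction with two questions which the method leaves open.

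\begin{question}
Is the integrated density of states continuous for every bounded stationary potential on $\R^5$?
\end{question}

\begin{question}
Let $d\ge6$. Can the integrated density of states have a jump if $\sigma$ vanishes near the origin?
\end{question}

From now on $d=5$ and $M>0$; when $M=0$ the measure $\nu$ has a locally bounded density and there is nothing to prove. The letter $C$ denotes absolute constants, which may change from line to line.

\section{Periodic approximation}\label{sec:periodic}

In this section we pass to periodic potentials. This is a standard device; compare \cite{Kl}.

For $L>0$ let $\Lambda=(2\pi/L)\Z^5$. If $Y$ is a bounded stationary field, let $Y^L$ be the $L\Z^5$-periodic function that agrees with $Y$ on $[0,L)^5$. Put
\[
\widehat Y_L(k)=L^{-5}\int_{[0,L)^5}Y(x)e^{-ik\cdot x}\,dx\quad(k\in\Lambda),\qquad
\sigma_{Y,L}=\sum_{k\in\Lambda}\E|\widehat Y_L(k)|^2\,\delta_k .
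\]
We identify $L^2(\R^5/L\Z^5)$ with $\ell^2(\Lambda)$. Multiplication by $Y^L$ then has the matrix $\widehat Y_L(n'-n)$, and its norm is at most $\|Y\|_\infty$.

For $\theta\in\R^5$ let $H_L(\theta)=(-i\nabla+\theta)^2+V^L$, acting on the torus. Its domain $\mathcal D$ is the Sobolev space $H^2$. Fix a bounded open interval $I$ and let $m_L(\theta)$ be the number of eigenvalues of $H_L(\theta)$ in $I$. This function of $\theta$ is $\Lambda$-periodic. By Floquet theory \cite[\S XIII.16]{RS}, the density of states $\nu_L$ of $-\Delta+V^L$ satisfies
\begin{equation}\label{eq:floquet}
L^5\nu_L(I)=\bigl(\text{average of $m_L(\theta)$ over $\theta\in[0,2\pi/L)^5$}\bigr).
\end{equation}

\begin{lemma}\label{lem:approx}
The following hold as $L\to\infty$.
\begin{enumerate}[{\rm (i)}]
\item $\int f\,d\sigma_{Y,L}\to\int f\,d\sigma_Y$ for every bounded continuous function $f$.
\item $\nu(I)\le\liminf\E\,\nu_L(I)$ for every bounded open interval $I$.
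\end{enumerate}
\end{lemma}

\begin{proof}
By Parseval's formula,
\[
\int e^{ik\cdot y}\,d\sigma_{Y,L}(k)=\E\,L^{-5}\int_{[0,L)^5}Y^L(x+y)Y^L(x)\,dx
=\E\bigl[Y(y)Y(0)\bigr]+O(|y|/L).
\]
Hence (i) follows from L\'evy's continuity theorem.

For (ii), fix $t>0$. The Laplace transforms of $\nu$ and $\E\nu_L$ at $t$ are the averages, over $\omega$ and over $x\in[0,L)^5$, of the diagonal values of the heat kernels of $H$ and $-\Delta+V^L$. By the Feynman--Kac formula these values differ by at most $2(4\pi t)^{-5/2}e^{t\|V\|_\infty}$ times the probability that the Brownian bridge based at $x$ leaves $[0,L)^5$. The average of this probability over $x$ tends to zero. So the Laplace transforms converge for every $t>0$. All the measures are supported in $[-\|V\|_\infty,\infty)$. Therefore $\E\nu_L\to\nu$ vaguely, which implies (ii).
\end{proof}

\section{Reduction to complex quasi-momenta}\label{sec:complex}

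Fix $E\in\R$ and $0<\varepsilon<1$. Put $I=(E-\varepsilon,E+\varepsilon)$ and $E'=E-\E V(0)$. We also fix parameters $\gamma$ and $\tau$ such that
\begin{equation}\label{eq:tau}
0<\gamma\le1,\qquad \tau^2\ge200\,(1+|E'|+M).
\end{equation}
We always take $L\ge 2\pi\sqrt5$, so that $|\theta|\le1$ for $\theta\in[0,2\pi/L)^5$.

For $\zeta\in\C^5$ define an operator $A(\zeta)\colon\mathcal D\to\ell^2(\Lambda)$ by
\[
A(\zeta)=P(\zeta)+W^L,\qquad (P(\zeta)u)_n=\bigl((n+\zeta)^2-E'\bigr)u_n ,
\]
where $\zeta^2=\sum_l\zeta_l^2$. For real $\zeta$ we have $A(\zeta)=H_L(\zeta)-E$.

Fix for the moment $\omega\in\Omega$, $\theta\in[0,2\pi/L)^5$ and $e\in S^4$. We consider $\zeta=\theta+ze$ for $z\in\C$ with $|z|\le2\tau$. Let $\Pi$ be the coordinate projection onto $\{n\in\Lambda:|n|\le10\tau\}$, and let $\Pi^\perp=1-\Pi$. The rank $n_0$ of $\Pi$ is at most $C\tau^5L^5$. If $|n|>10\tau$, then
\[
\operatorname{Re}(n+\zeta)^2\ge(7\tau)^2-(2\tau)^2=45\tau^2 .
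\]
By \eqref{eq:tau} and a Neumann series, the operator $\Pi^\perp A(\zeta)\Pi^\perp$ is invertible on the range of $\Pi^\perp$. Its inverse $G(z)$ is holomorphic near the disc $|z|\le 2\tau$, and $\|G(z)\|\le(40\tau^2)^{-1}$ on that disc. The Schur complement
\[
S(z)=\Pi A(\zeta)\Pi-\Pi W^L\Pi^\perp G(z)\Pi^\perp W^L\Pi
\]
is then a holomorphic family of $n_0\times n_0$ matrices. Since $|n+\zeta|\le13\tau$ for $|n|\le10\tau$, we have
\begin{equation}\label{eq:Snorm}
\|S(z)\|\le200\tau^2 .
\end{equation}

\begin{lemma}\label{lem:schur}
\
\begin{enumerate}[{\rm (i)}]
\item Suppose that $\|A(\zeta)u\|\ge c\|u\|$ on a subspace of $\mathcal D$ of codimension at most $b$. Then $S(z)$ has at most $b$ singular values less than $c$.
\item If $z$ is real, then $S(z)$ has at least $m_L(\theta+ze)$ singular values less than or equal to $2\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x$ in the range of $\Pi$, put $\iota x=x-G(z)\Pi^\perp W^Lx\in\mathcal D$. Then $A(\zeta)\iota x=S(z)x$ and $\|\iota x\|\ge\|x\|$. Pulling back the given subspace by $\iota$, we see that $\|S(z)x\|\ge c\|x\|$ on a subspace of codimension at most $b$. This gives (i) by the min-max principle.

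For (ii), let $u$ lie in the span of the eigenfunctions of $H_L(\theta+ze)$ with eigenvalues in $I$. Put $f=A(\zeta)u$ and $x=\Pi u$. Then $\|f\|\le\varepsilon\|u\|$, and
\[
\Pi^\perp u=G(z)\bigl(\Pi^\perp f-\Pi^\perp W^Lx\bigr),\qquad
S(z)x=\Pi f-\Pi W^LG(z)\Pi^\perp f .
\]
The first identity gives $\|\Pi^\perp u\|\le\|u\|/40$. Hence $\Pi$ is injective on the span and $\|x\|\ge\frac{39}{40}\|u\|$. The second gives $\|S(z)x\|\le\frac{41}{40}\varepsilon\|u\|\le2\varepsilon\|x\|$. The min-max principle now gives (ii).
\end{proof}

Let $b_L=b_L(\omega,\theta,e)$ be the number of singular values of $S(i\tau)$ that are less than $\gamma/4$. We write $\langle\,\cdot\,\rangle$ for the average over $\omega\in\Omega$, $\theta\in[0,2\pi/L)^5$ and $e\in S^4$, and we define
\[
\mathcal B(\tau,\gamma)=\limsup_{L\to\infty}L^{-5}\langle b_L\rangle .
\]
This number does not depend on $\varepsilon$. Here is the main result of this section.

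\begin{proposition}\label{prop:transfer}
Under \eqref{eq:tau} we have
\[
\nu\bigl((E-\varepsilon,E+\varepsilon)\bigr)\le\mathcal B(\tau,\gamma)+C\,\frac{\tau^5\log(800\tau^2/\gamma)}{\log(1/\varepsilon)} .
\]
\end{proposition}

\begin{proof}
Fix $\omega,\theta,e$ and put
\[
F(z)=\log\Bigl\|{\textstyle\bigwedge^{\,n_0-b_L}}\bigl(S(z)/200\tau^2\bigr)\Bigr\| ,
\]
with $F=0$ if $b_L=n_0$. As the logarithm of the norm of a holomorphic matrix function, $F$ is subharmonic. It equals the sum of the logarithms of the $n_0-b_L$ largest singular values of $S(z)/200\tau^2$. In particular $F\le0$ on $|z|\le2\tau$, by \eqref{eq:Snorm}. The definition of $b_L$ gives
\[
F(i\tau)\ge-n_0\log(800\tau^2/\gamma).
\]
Let $z\in[-2\tau,2\tau]$. By Lemma~\ref{lem:schur}~(ii), at least $m_L(\theta+ze)-b_L$ of the singular values that occur in $F(z)$ are at most $\varepsilon$. Hence
\[
F(z)\le-\bigl(m_L(\theta+ze)-b_L\bigr)\log(1/\varepsilon).
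\]

Consider harmonic measure at the point $i\tau$ for the half-disc $\{|z|<2\tau,\ \operatorname{Im}z>0\}$. Let $h$ be its restriction to the diameter. By scaling, the total mass $h_0$ of $h$ is a positive absolute constant. Since $F$ is subharmonic and is nonpositive on the arc, $F(i\tau)\le\int F\,dh$; see \cite[\S4.3]{Ra}. Combining the three inequalities, we get
\[
\int m_L(\theta+ze)\,dh(z)\le h_0\,b_L+\frac{n_0\log(800\tau^2/\gamma)}{\log(1/\varepsilon)} .
\]
We now take the average $\langle\,\cdot\,\rangle$. For each real $z$ and each $e$, the average of $m_L(\theta+ze)$ over $\theta$ is $L^5\nu_L(I)$, by periodicity and \eqref{eq:floquet}. So the left side becomes $h_0L^5\,\E\nu_L(I)$. Divide by $h_0L^5$, use $n_0\le C\tau^5L^5$, and apply Lemma~\ref{lem:approx}~(ii).
\end{proof}

\section{Estimate of resonant sets}\label{sec:resonance}

At $\zeta=\theta+i\tau e$, the operator $P(\zeta)$ is multiplication by $p_e(n+\theta)$, where
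\[
p_e(\xi)=|\xi|^2-\tau^2-E'+2i\tau\,\xi\cdot e\qquad(\xi\in\R^5).
\]
For $a>0$ put $Z_e(a)=\{\xi\in\R^5:|p_e(\xi)|\le a\}$. We need the volume of this set, and the volume of the part of it that is carried into $Z_e(\lambda)$ by a given translation. We denote by $de$ the uniform probability measure on $S^4$.

\begin{lemma}\label{lem:volume}
Assume \eqref{eq:tau}. Let $0<a\le\tau^2/6$, $\lambda\ge a$ and $k\in\R^5$. Then
\begin{enumerate}[{\rm (i)}]
\item $\vol Z_e(a)\le C\tau a^2$,
\item $\displaystyle\int_{S^4}\vol\{\xi\in Z_e(a):\xi+k\in Z_e(\lambda)\}\,de\le C\tau a^2\min\Bigl(1,\frac{\lambda^2}{\tau^2|k|^2}\Bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi=(\xi\cdot e)e+\xi_\perp$. For $\xi\in Z_e(a)$ we have
\[
|\xi\cdot e|\le\frac a{2\tau},\qquad
\bigl||\xi_\perp|^2+(\xi\cdot e)^2-\tau^2-E'\bigr|\le a .
\]
By \eqref{eq:tau}, this forces $\tau^2/2\le|\xi_\perp|^2\le2\tau^2$. When $\xi\cdot e$ is fixed, $\xi_\perp$ lies in a spherical shell in $\R^4$ of radius comparable to $\tau$ and of thickness at most $Ca/\tau$. The shell has volume at most $C\tau^2a$. Integration over $\xi\cdot e$ gives (i).

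In (ii) we may assume $k\neq0$. The volume in the integrand is unchanged if $e$ and $k$ are rotated together. So we may fix $e$ and average instead over a uniform point $k'$ of the sphere of radius $|k|$. Fix $\xi\in Z_e(a)$. If $\xi+k'\in Z_e(\lambda)$, then
\[
p_e(\xi+k')-p_e(\xi)=2\xi\cdot k'+|k|^2+2i\tau\,k'\cdot e
\]
has absolute value at most $2\lambda$. Put $e'=\xi_\perp/|\xi_\perp|$. The imaginary part confines $k'\cdot e$ to an interval of length $2\lambda/\tau$. Once $k'\cdot e$ is fixed, the real part confines $k'\cdot e'$ to an interval of length $2\lambda/|\xi_\perp|\le4\lambda/\tau$. Hence $(k'\cdot e,\,k'\cdot e')$ lies in a planar set of area at most $8\lambda^2/\tau^2$.

The projection of the uniform measure on $S^4$ to a two-dimensional subspace has a bounded density, proportional to $(1-|y|^2)^{1/2}$. The probability that $\xi+k'\in Z_e(\lambda)$ is therefore at most $C\lambda^2/(\tau^2|k|^2)$. It is also at most $1$. Integrating over $\xi\in Z_e(a)$ and using (i), we obtain (ii).
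\end{proof}

In view of Lemma~\ref{lem:volume}~(ii), we attach to a bounded stationary field $Y$ the function
\begin{equation}\label{eq:phi}
\varphi_Y(t)=\int\min\Bigl(1,\frac{t^2}{|k|^2}\Bigr)d\sigma_Y(k)
=2t^2\int_t^\infty\sigma_Y(B_r)\,\frac{dr}{r^3}\qquad(t>0).
\end{equation}
Note that $\varphi_Y\le\E\,Y(0)^2$. Also $\varphi_{Y+Y'}\le2\varphi_Y+2\varphi_{Y'}$, because $\varphi_Y(t)$ is a nonnegative quadratic form in $Y$.

\section{Counting small singular values}\label{sec:counting}

The purpose of this section is to bound $\mathcal B(\tau,\gamma)$. Put $\lambda_j=2^j\gamma$ for $j\ge0$, and divide $\R^5$ into the sets
\[
\Sigma_0=Z_e(\lambda_0),\qquad \Sigma_j=Z_e(\lambda_j)\setminus Z_e(\lambda_{j-1})\quad(j\ge1).
\]
Let
\[
\mathcal N=\{(i,j):i,j\ge1,\ \lambda_i\lambda_j\le2^{10}M^2\}.
\]
This set is finite. Let $J\ge1$ be an upper bound for the indices that occur in it.

The potential is a small perturbation between $\Sigma_i$ and $\Sigma_j$ if $(i,j)\notin\mathcal N$. For each pair in $\mathcal N$ we may also discard a part of the potential that is small in the supremum norm. Accordingly, suppose that we are given decompositions into bounded stationary fields
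\begin{equation}\label{eq:split}
W=X_{ij}+Y_{ij},\qquad \|X_{ij}\|_\infty\le\frac{(\lambda_i\lambda_j)^{1/2}}{8J}\qquad((i,j)\in\mathcal N).
\end{equation}
The choice $X_{ij}=0$ is always allowed.

\begin{proposition}\label{prop:count}
Under \eqref{eq:tau} and \eqref{eq:split} we have
\[
\mathcal B(\tau,\gamma)\le C\tau\gamma^2+C\tau\sum_{(i,j)\in\mathcal N}
\frac{\min(\lambda_i,\lambda_j)}{\max(\lambda_i,\lambda_j)}\;
\varphi_{Y_{ij}}\Bigl(\frac{\max(\lambda_i,\lambda_j)}{\tau}\Bigr).
\]
\end{proposition}

\begin{proof}
Fix $\omega,\theta,e$, and write $P$ and $A$ for the operators at $\zeta=\theta+i\tau e$. Let $\Pi_j$ be the coordinate projection onto $\{n\in\Lambda:n+\theta\in\Sigma_j\}$. It has finite rank. Put $\Pi_+=1-\Pi_0$. On the range of $\Pi_+$ we have $|P|\ge\gamma$, and we define there
\[
U=P|P|^{-1},\qquad K=|P|^{-1/2}\,\Pi_+W^L\Pi_+\,|P|^{-1/2}.
\]
The operator $U$ is unitary. For a bounded stationary field $Y$ and $i,j\ge1$, put
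\[
K_{ij}(Y)=|P|^{-1/2}\,\Pi_iY^L\Pi_j\,|P|^{-1/2}.
\]
Since $|p_e|>\lambda_j/2$ on $\Sigma_j$, we have
\begin{equation}\label{eq:block}
\|K_{ij}(Y)\|\le\frac{2\|Y\|_\infty}{(\lambda_i\lambda_j)^{1/2}},\qquad
\|K_{ij}(Y)\|_{\HS}^2\le\frac{4\,\|\Pi_iY^L\Pi_j\|_{\HS}^2}{\lambda_i\lambda_j}.
\end{equation}
Write $K=K'+K''$, where
\[
K'=\sum_{(i,j)\notin\mathcal N}K_{ij}(W)+\sum_{(i,j)\in\mathcal N}K_{ij}(X_{ij}),\qquad
K''=\sum_{(i,j)\in\mathcal N}K_{ij}(Y_{ij}).
\]

We first estimate $K'$. In any one row or column, the norms of the blocks with $(i,j)\notin\mathcal N$ are dominated by a geometric series with first term $2/32$ and ratio $2^{-1/2}$. Its sum is less than $1/4$. The row or column has at most $J$ blocks with $(i,j)\in\mathcal N$, and each of these has norm at most $1/(4J)$ by \eqref{eq:split}. The Schur test gives $\|K'\|\le1/2$.

The operator $K''$ has finite rank, and at most $16\|K''\|_{\HS}^2$ of its singular values exceed $1/4$. Consider those $u\in\mathcal D$ such that $\Pi_0u=0$ and such that $w=|P|^{1/2}u$ is orthogonal to the corresponding right singular vectors. For these $u$ we have $\|K''w\|\le\|w\|/4$ and
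\[
|P|^{-1/2}\,\Pi_+Au=(U+K'+K'')w .
\]
Hence
\[
\gamma^{-1/2}\|Au\|\ge\|(U+K'+K'')w\|\ge\tfrac14\|w\|\ge\tfrac14\gamma^{1/2}\|u\| .
\]
Lemma~\ref{lem:schur}~(i) with $c=\gamma/4$ now gives $b_L\le\operatorname{rank}\Pi_0+16\|K''\|_{\HS}^2$. Distinct blocks are orthogonal in the Hilbert--Schmidt inner product. So \eqref{eq:block} yields
\begin{equation}\label{eq:bL}
b_L\le\operatorname{rank}\Pi_0+64\sum_{(i,j)\in\mathcal N}\frac{\|\Pi_iY_{ij}^L\Pi_j\|_{\HS}^2}{\lambda_i\lambda_j}.
\end{equation}

It remains to take averages. Averaging over $\theta$ turns a sum over the points $n+\theta$, $n\in\Lambda$, into $(L/2\pi)^5$ times the integral over $\R^5$. By Lemma~\ref{lem:volume}~(i),
\[
L^{-5}\langle\operatorname{rank}\Pi_0\rangle\le C\tau\gamma^2 .
\]
Next, for a bounded stationary field $Y$,
\[
\|\Pi_iY^L\Pi_j\|_{\HS}^2=\sum_{n,k\in\Lambda}|\widehat Y_L(k)|^2\,1_{\Sigma_j}(n+\theta)\,1_{\Sigma_i}(n+\theta+k),
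\]
and therefore
\[
L^{-5}\bigl\langle\|\Pi_iY^L\Pi_j\|_{\HS}^2\bigr\rangle
=(2\pi)^{-5}\int\!\!\int_{S^4}\vol\{\xi\in\Sigma_j:\xi+k\in\Sigma_i\}\,de\,d\sigma_{Y,L}(k).
\]
Let $(i,j)\in\mathcal N$, and let $a$ and $\lambda$ be the smaller and the larger of $\lambda_i,\lambda_j$. Then $a\le32M\le\tau^2/6$. So Lemma~\ref{lem:volume}~(ii) applies, after the substitution $(\xi,k)\mapsto(\xi+k,-k)$ if $\lambda_i<\lambda_j$. Together with Lemma~\ref{lem:approx}~(i), it gives
\[
\limsup_{L\to\infty}L^{-5}\bigl\langle\|\Pi_iY^L\Pi_j\|_{\HS}^2\bigr\rangle\le C\tau a^2\varphi_Y(\lambda/\tau).
\]
The sum in \eqref{eq:bL} is finite and its index set does not depend on $L$. The proposition follows.
\end{proof}

\begin{remark}\label{rem:dimension}
In dimension $d$, the factor $\tau$ in Lemma~\ref{lem:volume} and Proposition~\ref{prop:count} becomes $\tau^{d-4}$. On the other hand, $\varphi_Y(t)/t^2$ stays bounded below as $t\to0$ for every $Y\neq0$. So the gain from resonances is at best $\tau^{-2}$, whatever the behavior of $\sigma$ at the origin. This is why the argument stops at $d=5$.
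\end{remark}

\section{Proof of the main theorems}\label{sec:proof}

We first relate the averages $\overline W_R$ to the power spectrum. Let
\[
\chi(k)=\prod_{l=1}^5\frac{\sin(k_l/2)}{k_l/2}.
\]
Then $\E\,\overline W_R^{\,2}=\int\chi(Rk)^2\,d\sigma(k)$. Since $\chi\ge23/24$ on $B_1$, we get
\begin{equation}\label{eq:variance}
\sigma(B_{1/R})\le2\,\E\,\overline W_R^{\,2}.
\end{equation}
Suppose that $\|\overline W_R\|_{L^2}=O(R^{-\beta})$ with $0<\beta<1$. As $\sigma$ is a finite measure, \eqref{eq:variance} shows that $\sigma(B_r)=O(r^{2\beta})$ for all $r>0$. By \eqref{eq:phi},
\begin{equation}\label{eq:phibeta}
\varphi_W(t)=O(t^{2\beta})\qquad\text{uniformly for }t>0 .
\end{equation}

Throughout this section $\tau$ is a large power of $2$ and $\gamma=1/\tau$. Then every $\lambda_j$ lies in $2^{\Z}$, and we may take $J=O(\log\tau)$. Proposition~\ref{prop:transfer} reads
\begin{equation}\label{eq:master}
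\nu\bigl((E-\varepsilon,E+\varepsilon)\bigr)\le\mathcal B(\tau,1/\tau)+\frac{C\tau^5\log\tau}{\log(1/\varepsilon)} .
\end{equation}

Apply Proposition~\ref{prop:count} with $X_{ij}=0$. For fixed $j$, an index $i\le j$ with $(i,j)\in\mathcal N$ satisfies $\lambda_i\le\min(\lambda_j,2^{10}M^2/\lambda_j)$. Summing the geometric series in $i$, we obtain
\begin{equation}\label{eq:Bsimple}
\mathcal B(\tau,1/\tau)\le\frac C\tau+C\sum_{\lambda\in2^{\Z}}\min\Bigl(1,\frac{M^2}{\lambda^2}\Bigr)\,\tau\,\varphi_W(\lambda/\tau).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Let $\alpha=\limsup_{r\to0}\sigma(B_r)/r$. We may assume that $\alpha<\infty$. Then $\sigma(B_r)/r$ is bounded on $(0,\infty)$. By \eqref{eq:phi},
\[
\frac{\varphi_W(t)}t=2\int_1^\infty\frac{\sigma(B_{ts})}{ts}\,\frac{ds}{s^2}.
\]
Hence $\varphi_W(t)/t$ is bounded, and its upper limit as $t\to0$ is at most $2\alpha$. We also have
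\[
\sum_{\lambda\in2^{\Z}}\lambda\min(1,M^2/\lambda^2)\le CM .
\]
So Fatou's lemma, applied to \eqref{eq:Bsimple}, gives $\limsup_{\tau\to\infty}\mathcal B(\tau,1/\tau)\le CM\alpha$. Letting $\varepsilon\to0$ in \eqref{eq:master}, we find that $\nu(\{E\})\le\mathcal B(\tau,1/\tau)$ for every large $\tau$. This proves the inequality of the theorem. The last assertion follows from \eqref{eq:variance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
In this proof the implied constants may depend on $V$, $\beta$ and $E_0$. Note that $0<\delta<1$, and that \eqref{eq:phibeta} holds in both cases. We claim that
\begin{equation}\label{eq:claim}
\mathcal B(\tau,1/\tau)=O\bigl(\tau^{-\delta}\log^4\tau\bigr)\qquad\text{uniformly for }|E|\le E_0 .
\end{equation}

In case (i), insert \eqref{eq:phibeta} into \eqref{eq:Bsimple}. The series $\sum_\lambda\lambda^{2\beta}\min(1,M^2/\lambda^2)$ converges, because $0<2\beta<2$. So $\mathcal B(\tau,1/\tau)=O(\tau^{1-2\beta})$, which implies \eqref{eq:claim}.

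In case (ii) we use the freedom in \eqref{eq:split}. Fix $(i,j)\in\mathcal N$ and put
\[
T=\lambda_i\lambda_j,\qquad R=(\tau/T)^{1/(1+\beta)},\qquad \eta=T^{1/2}/(8J).
\]
Since $T\le2^{10}M^2$, the scale $R$ tends to infinity with $\tau$, uniformly in $(i,j)$. Let $W_R(x)$ be the average of $W$ over the cube $x+[-R/2,R/2]^5$. This is a bounded stationary field with $W_R(0)=\overline W_R$. Define
\[
X_{ij}=W_R\,1_{\{|W_R|\le\eta\}},\qquad Y'=W-W_R,\qquad Y''=W_R\,1_{\{|W_R|>\eta\}} .
\]
Then \eqref{eq:split} holds with $Y_{ij}=Y'+Y''$.

The power spectrum of $Y'$ is $(1-\chi(Rk))^2\,d\sigma(k)$, and $|1-\chi(k)|\le C\min(1,|k|)$. Hence, by \eqref{eq:phibeta},
\[
\varphi_{Y'}(t)\le Ct^2\int\min\bigl(R^2,|k|^{-2}\bigr)\,d\sigma(k)
=Ct^2R^2\varphi_W(1/R)=O\bigl(t^2R^{2-2\beta}\bigr).
\]
For $Y''$ we use the fourth moment:
\[
\varphi_{Y''}(t)\le\E\,Y''(0)^2\le\eta^{-2}\,\E\,\overline W_R^{\,4}=O\bigl(J^2T^{-1}R^{-4\beta}\bigr).
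\]
Let $a$ and $\lambda$ be the smaller and the larger of $\lambda_i,\lambda_j$. Using $a\lambda=T$, $a/\lambda\le1$ and $\tau/T=R^{1+\beta}$, we get
\[
\tau\,\frac a\lambda\,\varphi_{Y_{ij}}\Bigl(\frac\lambda\tau\Bigr)
=O\Bigl(\frac T\tau R^{2-2\beta}+J^2\,\frac\tau T\,R^{-4\beta}\Bigr)
=O\bigl(J^2R^{1-3\beta}\bigr).
\]
Moreover $R^{1-3\beta}=(T/\tau)^\delta=O(\tau^{-\delta})$. The set $\mathcal N$ has at most $J^2$ elements, and $J=O(\log\tau)$. Thus Proposition~\ref{prop:count} gives \eqref{eq:claim}.

Finally let $\ell=\log(1/\varepsilon)$, and take for $\tau$ the largest power of $2$ not exceeding $\ell^{1/(5+\delta)}$. When $\varepsilon$ is small, \eqref{eq:tau} holds for all $|E|\le E_0$. Then \eqref{eq:master} and \eqref{eq:claim} give
\[
\nu\bigl((E-\varepsilon,E+\varepsilon)\bigr)=O\bigl(\ell^{-\delta/(5+\delta)}\log^4\ell\bigr)=O(\ell^{-\kappa}).
\]
Replacing $\varepsilon$ by $2\varepsilon$ gives the same bound for the closed interval. When $\varepsilon$ is bounded away from zero, the assertion holds because $\nu$ is locally finite.
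\end{proof}

\section{Examples}\label{sec:examples}

In this section $u$ is a bounded measurable real function on $\R^5$ with compact support. Potentials that are stationary under $\Z^5$ are shifted as in \S\ref{sec:intro}.

\subsection{Alloy type potentials}
Let $V_0$ be bounded and $\Z^5$-periodic, and let $(q_n)_{n\in\Z^5}$ be a bounded stationary family of real random variables. Put
\[
V(x)=V_0(x)+\sum_nq_n\,u(x-n).
\]
Only $O(R^4)$ sites lie near the boundary of a cube of side $R$. Hence, uniformly in $\omega$,
\[
\overline W_R=\Bigl(\int u\Bigr)R^{-5}\sum_{n\in\Z^5\cap[-R/2,R/2]^5}(q_n-\E q_0)+O(1/R).
\]
By Theorem~\ref{thm:jump}, the integrated density of states is continuous if $\operatorname{Cov}(q_0,q_n)=o(1/|n|)$. If the $q_n$ are pairwise uncorrelated, then Theorem~\ref{thm:holder}~(i) applies with every $\frac12<\beta<1$. So the integrated density of states is log-H\"older continuous with every exponent $\kappa<1/6$. The distribution of $q_0$ may be Bernoulli, and $u$ may change sign. If $\int u=0$, the same conclusion holds with no assumption on the correlations.

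\subsection{Point configurations}
Let $\mathcal X$ be a stationary random set of points with a uniformly bounded number of points in each unit ball. Put
\[
V(x)=\sum_{y\in\mathcal X}u(x-y).
\]
If $N_R$ is the number of points in $[-R/2,R/2]^5$, then
\[
\overline W_R=\Bigl(\int u\Bigr)R^{-5}(N_R-\E N_R)+O(1/R).
\]
So the integrated density of states is continuous as soon as $\operatorname{Var}N_R=o(R^9)$. For comparison, the number variance of a Poisson process is of order $R^5$.

In particular, let $V(x)=\sum_nu(x-n-d_n)$, where $(d_n)_{n\in\Z^5}$ is any bounded stationary family of vectors. Then $N_R=R^5+O(R^4)$, and we obtain log-H\"older continuity with every exponent $\kappa<1/6$.

\subsection{Functions of Gaussian fields with long-range correlations}
Let $g$ be a centered stationary Gaussian field on $\R^5$ with continuous sample paths. Suppose that its covariance satisfies $c(x)=O(|x|^{-s})$ with $0<s<2$. Let $V=f(g)$, where $f$ is bounded and Lipschitz. As a function of $g$, the average $\overline W_R$ is Lipschitz along the Cameron--Martin space, with constant at most
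\[
\operatorname{Lip}(f)\Bigl(R^{-10}\int_{[0,R]^5}\int_{[0,R]^5}|c(x-y)|\,dx\,dy\Bigr)^{1/2}=O(R^{-s/2}).
\]
It has mean zero, so Gaussian concentration \cite{Le} gives $\|\overline W_R\|_{L^4}=O(R^{-s/2})$. By Theorem~\ref{thm:holder}~(ii), the integrated density of states is log-H\"older continuous whenever $s>2/3$. For $s<1$ the right side of the inequality in Theorem~\ref{thm:jump} can be infinite, so here the fourth moment gives a real gain.

\end{document}
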